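\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sw}{\ensuremath{\mathrm{\#W[1]}}}
\newcommand{\Hom}{\#\mathrm{Hom}}
\newcommand{\EI}{\#\mathrm{EdgInj}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\etw}{etw}
\DeclareMathOperator{\wvc}{wvc}
\DeclareMathOperator{\val}{val}

\title{Counting edge-injective homomorphisms from arbitrary pattern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curticapean, Dell and Roth showed that edge-injective homomorphisms can be counted in polynomial time if the patterns have bounded \emph{weak vertex-cover number}, which is the vertex-cover number with isolated edges ignored. They proved $\sw$-hardness for all other \emph{hereditary} pattern classes, and for paths and cycles. We complete the classification: the problem is $\sw$-hard for every recursively enumerable class of unbounded weak vertex-cover number.

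The dichotomy follows from a statement about individual patterns. If $H$ has weak vertex-cover number~$\nu$, and the number of edge-injective homomorphisms from~$H$ is written as a linear combination of homomorphism counts, then some graph of treewidth $\Omega(\nu^{1/3})$ has a non-zero coefficient. For patterns of bounded degree we obtain the optimal bound~$\Omega(\nu)$. The main difficulty is that terms can cancel. We control their signs with two potential functions defined by subgraphs of bounded degree.
\end{abstract}

\section{Introduction}

A central goal of parameterized counting complexity~\cite{FG04} is to determine which small patterns~$H$ can be counted efficiently in a large host graph~$G$. One fixes a class~$\cH$ of patterns and asks whether the problem is solvable in polynomial time, or whether it is $\sw$-hard with parameter~$|V(H)|$. The answer depends on what counts as an occurrence. For homomorphisms, the tractable classes are those of bounded treewidth~\cite{DJ04}. For subgraph embeddings, they are those of bounded vertex-cover number~\cite{CM14}. Both dichotomies hold for all recursively enumerable classes.

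Curticapean, Dell and Roth~\cite{CDR} introduced a notion that lies between these two. A homomorphism from $H$ to~$G$ is \emph{edge-injective} if no two edges of $H$ have the same image. When $H$ is a path, these maps are the trails of~$G$. When $H$ is a disjoint union of two-edge paths, they correspond to matchings in the line graph of~$G$. In this paper, we prove a dichotomy for edge-injective homomorphisms that is as general as the two above.

\subsection{A dichotomy for all pattern classes}

The problem $\EI(\cH)$ takes graphs $H\in\cH$ and $G$ as input and asks for the number $\EI(H,G)$ of edge-injective homomorphisms. The \emph{weak vertex-cover number} $\wvc(H)$ is the least size of a vertex set that meets all non-isolated edges of~$H$.

By~\cite[Theorem~4]{CDR}, the problem $\EI(\cH)$ is solvable in polynomial time if $\wvc$ is bounded on~$\cH$, and it is $\sw$-hard if $\wvc$ is unbounded and $\cH$ is closed under induced subgraphs. The hardness proof finds one of six explicit families inside~$\cH$, so the closure assumption is essential to it. Paths and cycles are treated there by separate reductions, and the general case is left open. We settle it.

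\begin{theorem}\label{thm:dichotomy}
Let $\cH$ be a recursively enumerable class of graphs. If $\cH$ has bounded weak vertex-cover number, then $\EI(\cH)$ is solvable in polynomial time. Otherwise, $\EI(\cH)$ is $\sw$-complete.
\end{theorem}

The algorithm is the one from~\cite{CDR}; our contribution is the hardness result. Enumerability is needed only to make the reduction uniform. Remark~\ref{rem:re} describes what happens without it.

\subsection{Treewidth in the homomorphism expansion}

We use the framework of Curticapean, Dell and Marx~\cite{CDM17}, which builds on work of Lov\'asz~\cite{Lov12}. For every pattern $H$, there are unique integers $c_H(F)$, finitely many of them non-zero, such that
\begin{equation}\label{eq:expansion}
  \EI(H,G)=\sum_F c_H(F)\cdot\Hom(F,G)\qquad\text{for all graphs }G.
\end{equation}
Here $F$ ranges over graphs up to isomorphism. The \emph{expansion treewidth} $\etw(H)$ is the largest treewidth of a graph $F$ with $c_H(F)\ne0$. By~\cite{CDM17}, such a linear combination is as hard as its hardest term. This gives an implicit classification of the problems $\EI(\cH)$; see also Roth's thesis~\cite{Roth19}. To make it explicit, one has to decide which coefficients vanish. We prove the following bounds.

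\begin{theorem}\label{thm:etw}
There is a constant $\gamma>0$ such that every graph $H$ with at least one edge satisfies
\[
  \gamma\cdot\wvc(H)^{1/3}\;\le\;\etw(H)\;\le\;\max\{1,\wvc(H)\}.
\]
If $H$ has maximum degree $\Delta$, then also $\etw(H)\ge\gamma\cdot\wvc(H)/\Delta^5$.
\end{theorem}

For patterns of bounded degree, this determines $\etw(H)$ up to a constant factor. We expect that $\etw(H)=\Omega(\wvc(H))$ holds for all patterns, but we have not been able to prove this.

Theorem~\ref{thm:etw} also has a consequence that needs no complexity assumption. The \emph{Weisfeiler--Leman dimension} of a graph parameter is the least $k\ge1$ such that the $k$-dimensional Weisfeiler--Leman algorithm distinguishes any two graphs on which the parameter differs.

\begin{corollary}\label{cor:wl}
The Weisfeiler--Leman dimension of $\EI(H,\cdot)$ is bounded over a class of patterns $H$ if and only if the class has bounded weak vertex-cover number. If $H$ is the path or the cycle with $k$ edges, the dimension is $\Theta(k)$.
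\end{corollary}

Our proof follows the strategy of showing that all contributions to a coefficient have the same sign. For embeddings~\cite{CDM17}, and more generally for homomorphisms with inequality constraints on pairs of vertices~\cite{Roth17}, the sign of a contribution to~$F$ depends only on $|V(H)|-|V(F)|$. This fails for edge-injectivity. The terms in~\eqref{eq:expansion} arise by repeatedly gluing two edges together, and each step flips the sign. A step removes one vertex if the two edges meet, and two vertices if they do not. The same graph may therefore arise with both signs.

In \S\ref{sec:gluing}, we define two graph invariants that bound the number of steps from below and from above. When the bounds meet, no cancellation can occur. In \S\ref{sec:constructions}, we describe three configurations in~$H$, each of which can be glued into a graph of large treewidth for which the bounds meet. They play the roles that wedge packings, windmills and subdivided stars play in~\cite{CDR}, but they can be used while the rest of the pattern stays in place. In \S\ref{sec:proof}, we show that a pattern of small treewidth that avoids all three has a small weak vertex-cover number.

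\section{Preliminaries}\label{sec:prelims}

All graphs are finite and simple. Hardness and completeness refer to fpt Turing reductions. A \emph{wedge} is a path with two edges, and a \emph{claw} is a star with three edges. Two disjoint subgraphs are \emph{adjacent} if some edge joins them.

For an edge set $Y$, we write $V(Y)$ for the set of its endpoints. The terms \emph{$Y$-degree} and \emph{$Y$-neighbor} refer to the graph formed by~$Y$. We call $Y$ \emph{$D$-bounded} if all $Y$-degrees are at most~$D$.

Given disjoint independent sets of $H$, called \emph{blocks}, the \emph{quotient} is obtained by merging each block into a single vertex and keeping one copy of each edge. The functions $\Hom(F,\cdot)$ for pairwise non-isomorphic graphs $F$ are linearly independent~\cite{Lov12}, so the coefficients in~\eqref{eq:expansion} are unique. We use the following result.

\begin{theorem}[\cite{CDM17}, based on~\cite{DJ04}]\label{thm:cdm}
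Let $\mathcal A$ be a recursively enumerable family of finite rational linear combinations of functions $\Hom(F,\cdot)$. Suppose that the graphs $F$ occurring with non-zero coefficient have unbounded treewidth. Then it is $\sw$-hard to evaluate a given member of $\mathcal A$ on a given graph, where the parameter is the description length of that member.
\end{theorem}

We also need some standard properties of treewidth.

\begin{fact}\label{fact:tw}
Let $H$ be a graph of treewidth at most $t$.
\begin{enumerate}[label=(\roman*)]
\item Every minor $K$ of $H$ has treewidth at most $t$, has at most $t\,|V(K)|$ edges, and is $(t+1)$-colorable.
\item For all $C\subseteq V(H)$ and $k\ge1$, there is a set $S$ of at most $k(t+1)$ vertices such that each component of $H-S$ contains at most $|C|/k$ vertices of~$C$.
\end{enumerate}
\end{fact}

For (ii), root a tree decomposition. Repeatedly pick a lowest node whose subtree contains more than $|C|/k$ remaining vertices of~$C$, add its bag to~$S$, and discard the vertices of its subtree.

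\begin{fact}\label{fact:X}
For every $t\ge1$, there is a cubic graph $X$ with $O(t)$ vertices, girth at least~$5$, and treewidth greater than~$t$.
\end{fact}

Indeed, a random cubic graph is an expander with probability tending to one~\cite{Bol88}, and it has girth at least $5$ with probability bounded away from zero~\cite{Bol80}. Cubic expanders have treewidth linear in their size~\cite{GM09}.

\section{Gluing edges}\label{sec:gluing}

\subsection{Gluing sequences and the expansion}

\begin{definition}
Let $uv$ and $u'v'$ be distinct edges of a graph~$K$. To \emph{glue} $uv$ to $u'v'$ is to identify $u$ with $u'$ and $v$ with $v'$, keeping one copy of each edge. This is allowed only if no loop arises. If the two edges share an endpoint, then this endpoint must be matched with itself, so one vertex is lost; we call such a step a \emph{fold}. If the edges are disjoint, then two vertices are lost, and we call the step a \emph{link}.

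A graph $F$ is \emph{reachable} from $H$ if some sequence of gluing steps turns $H$ into a graph isomorphic to~$F$. It is \emph{coherent} if it is reachable and all such sequences have the same length.
\end{definition}

For example, the path with four edges can be turned into a wedge by one link or by two folds, so the wedge is reachable but not coherent. If the blocks of a quotient are generated by identifying certain pairs of oriented edges, then the quotient is reachable: perform the identifications in any order, and skip those that already hold.

\begin{lemma}\label{lem:coherent}
The expansion~\eqref{eq:expansion} exists, and its coefficients can be computed from~$H$. If $c_H(F)\ne0$, then $F$ is reachable from~$H$. If $F$ is coherent, then $c_H(F)\neq0$.
\end{lemma}

\begin{proof}
We use deletion and contraction. List all pairs of distinct edges of $H$ as $p_1,\dots,p_M$. For a quotient $K$ of $H$, let $N_i(K)$ be the number of homomorphisms from $K$ to $G$ that map the two edges of $p_j$ to distinct edges for every $j\ge i$. Then $N_1(H)=\EI(H,G)$ and $N_{M+1}(K)=\Hom(K,G)$.

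If the two edges of $p_i$ coincide in $K$, then $N_i(K)=0$. Otherwise,
\begin{equation}\label{eq:recursion}
  N_i(K)=N_{i+1}(K)-\sum_{K'}N_{i+1}(K'),
\end{equation}
where the sum ranges over the at most two allowed ways of gluing these edges. This holds because a homomorphism that gives two edges the same image does so in exactly one of the two orientations, as $G$ has no loops.

Unfolding the recursion yields~\eqref{eq:expansion}. Each term $\Hom(K,G)$ is produced by a gluing sequence from $H$ to~$K$, and its sign is $(-1)^L$, where $L$ is the length of the sequence. If $F$ is coherent, all terms isomorphic to~$F$ thus have the same sign, and it remains to show that there is at least one.

The coefficients are unique, so we may choose the order of the list. Fix a gluing sequence of length $L$ from $H$ to~$F$. For each step, choose a pair of edges of $H$ whose images are glued in that step. These pairs are distinct; place them at the end of the list, in the order of the steps. Now take the first summand of~\eqref{eq:recursion} for all $i\le M-L$, and follow the fixed sequence afterwards. This branch produces the term $\Hom(F,G)$.
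\end{proof}

Since $H$ itself is coherent, we have $\etw(H)\ge\tw(H)$. Next, we dispose of isolated vertices and edges.

\begin{lemma}\label{lem:isolated}
If $H'$ is obtained from $H$ by adding an isolated vertex or an isolated edge, then $\etw(H)\le\etw(H')\le\max\{1,\etw(H)\}$.
\end{lemma}

\begin{proof}
As observed in~\cite{CDR}, the number $\EI(H',G)$ equals $\EI(H,G)$ times a factor, which is $\Hom(K_1,G)$ for a vertex and $\Hom(K_2,G)-2|E(H)|$ for an edge. A product of homomorphism counts is the count for the disjoint union. This gives the upper bound, and the lower bound in the case of a vertex.

In the case of an edge, choose $F$ with $c_H(F)\ne0$ and $\tw(F)=\etw(H)$ that has as many vertices as possible. Let $F'$ be the disjoint union of $F$ and~$K_2$. Then $c_H(F')=0$, and so $c_{H'}(F')=c_H(F)\ne0$.
\end{proof}

\subsection{Two potential functions}

Fix an integer $D\ge1$. Our first potential gives a lower bound on the number of folds in a gluing sequence.

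\begin{definition}
For an edge set $Y$, let $\val(Y)=2|Y|-|V(Y)|$. Let $\alpha_D(K)$ be the maximum of $\val(Y)$ over all $D$-bounded sets $Y\subseteq E(K)$. An inclusion-maximal $D$-bounded set that attains this maximum is called \emph{$D$-optimal}.
\end{definition}

Adding an edge never decreases $\val$. We will often use the following consequence.

\begin{fact}\label{fact:optimal}
A $D$-optimal set $Y$ contains every edge whose two endpoints have $Y$-degree less than~$D$.
\end{fact}

\begin{lemma}\label{lem:alpha}
If $K'$ arises from $K$ by a fold, then $\alpha_D(K')\le\alpha_D(K)+1$. If it arises by a link, then $\alpha_D(K')\le\alpha_D(K)$.
\end{lemma}

\begin{proof}
Let $Y'$ be $D$-optimal in $K'$, and obtain $Y\subseteq E(K)$ by choosing one preimage of each edge in~$Y'$. The $Y'$-degree of a vertex is the sum of the $Y$-degrees of its preimages, so $Y$ is $D$-bounded. In the case of a fold, we have $|V(Y)|\le|V(Y')|+1$, and the claim follows.

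Now let the step link $uv$ and $u'v'$ into the edge~$xy$. It suffices to find a $D$-bounded set in $K$ with $|Y'|+1$ edges and at most $|V(Y')|+2$ endpoints.

If $xy\in Y'$, we choose $uv$ as its preimage and then add $u'v'$ to~$Y$. No vertex has larger degree than its image has in~$Y'$, so this set is as required.

Suppose that $xy\notin Y'$. If $|V(Y)|=|V(Y')|$, then $\val(Y)=\val(Y')$ and we are done. Otherwise, we may assume by symmetry that $u$ and $u'$ both lie in~$V(Y)$. Then both have $Y$-degree less than~$D$. At least one of $v$ and $v'$ also has $Y$-degree less than~$D$, so we can add one of the edges $uv$ and $u'v'$ to~$Y$. Compared with $V(Y')$, each of $x$ and $y$ accounts for at most one additional endpoint.
\end{proof}

Our second potential gives an upper bound on the total number of steps.

\begin{definition}
A \emph{$D$-system} in $K$ is a pair $(Z,A)$ of disjoint edge sets, where $Z$ is $D$-bounded, each edge of $A$ is \emph{owned} by one of its endpoints, and no vertex owns more than one edge. Its size is $|Z|+|A|$. Let $\beta_D(K)$ be the maximum size of a $D$-system in~$K$.
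\end{definition}

\begin{lemma}\label{lem:beta}
If $K'$ arises from $K$ by a fold or a link, then $\beta_D(K')\le\beta_D(K)-1$.
\end{lemma}

\begin{proof}
Let the step glue $uv$ and $u'v'$ into $xy$, where $u\ne u'$ are merged into~$x$. Take a maximum $D$-system in $K'$. Choosing one preimage for each of its edges gives a $D$-system of the same size in~$K$, where each owner is replaced by the corresponding endpoint of the preimage.

We make these choices as follows. If $x$ owns an edge other than $xy$, we choose its preimage first. After possibly exchanging the names of $uv$ and $u'v'$, this preimage is owned by~$u$. If $xy$ belongs to the system, we choose $uv$ as its preimage. All other choices are arbitrary. Now $u'$ owns no edge and $u'v'$ is unused, so we can add $u'v'$ with owner~$u'$.
\end{proof}

Together, these bounds give three ways to certify coherence.

\begin{proposition}\label{prop:criteria}
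Let $F$ be reachable from $H$, and let $r=|V(H)|-|V(F)|$. Each of the following conditions implies that $F$ is coherent.
\begin{enumerate}[label=(\roman*)]
\item $r=2\,(|E(H)|-|E(F)|)$.
\item $\alpha_D(F)\ge\alpha_D(H)+r$.
\item There are integers $a,b$ with $a+2b=r$ such that $\alpha_D(F)\ge\alpha_D(H)+a$ and $\beta_D(F)\ge\beta_D(H)-a-b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider any gluing sequence from $H$ to a graph isomorphic to $F$, with $a'$ folds and $b'$ links. We have $a'+2b'=r$, so its length is $L=(r+a')/2$.

Every step loses at least one edge, so (i) gives $r/2\le L\le r/2$. Under (ii), Lemma~\ref{lem:alpha} gives $a'\ge r$, and hence $L=r$. Under (iii), Lemma~\ref{lem:alpha} gives $a'\ge a$, and hence $L\ge(r+a)/2=a+b$, while Lemma~\ref{lem:beta} gives $L\le a+b$.
\end{proof}

\section{Coherent quotients of large treewidth}\label{sec:constructions}

Throughout this section, let $t\ge1$ and let $H$ be a graph of treewidth at most~$t$. Let $X$ be the cubic graph from Fact~\ref{fact:X}. It has $n=O(t)$ vertices and $m=3n/2$ edges. Each of the following three lemmas constructs a coherent quotient of $H$ that contains a subdivision of~$X$. By Lemma~\ref{lem:coherent}, this implies $\etw(H)>t$.

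\subsection{Distant wedges and claws}

A \emph{piece} is a subgraph of $H$, not necessarily induced, that is a wedge or a claw. The \emph{ports} of a wedge are all three of its vertices, and the ports of a claw are its three leaves.

\begin{lemma}\label{lem:pieces}
Suppose that $H$ contains $20$ groups of $n$ pieces each, such that all these pieces are pairwise disjoint and non-adjacent. Suppose also that no port of a piece has a common neighbor with a vertex of a piece from another group. Then $\etw(H)>t$.
\end{lemma}

\begin{proof}
Color $X$ greedily with $10$ colors so that vertices at distance one or two get different colors, and reserve two groups for each color. For each $x\in V(X)$, take one unused piece from each of the two groups of its color. Let $y_1,y_2,y_3$ be the neighbors of~$x$.
\begin{itemize}
\item If at least one of the two pieces is a claw, keep one claw and drop the other piece. Map the center of the claw to $x$ and its leaves to $y_1,y_2,y_3$.
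\item Otherwise, map the two wedges onto the paths $y_1xy_2$ and $y_2xy_3$.
\end{itemize}
Let $B_x$ be the set of vertices mapped to~$x$. They belong to pieces from pairwise different groups, and at most one of them is not a port. So $B_x$ is independent, and no two of its vertices have a common neighbor. Let $F$ be the quotient with blocks~$B_x$. It contains~$X$.

To see that $F$ is reachable, identify all piece edges that are mapped to the same edge of~$X$. This merges each leaf in $B_x$ with a center in $B_x$. If $B_x$ contains two centers, they are merged through the edges mapped to~$xy_2$.

We claim that only piece edges are duplicated in~$F$. Let $pq$ and $p'q'$ be distinct edges of $H$ such that $p,p'$ have the same image and $q,q'$ have the same image. Vertices of a block have no common neighbor, so $p\ne p'$ and $q\ne q'$. Thus all four vertices lie in pieces. Since pieces are non-adjacent and are mapped injectively, $p$ and $q$ lie in one piece, and $p'$ and $q'$ lie in another. If $pq$ is not a piece edge, it joins two leaves, and it is mapped to the two ends of a wedge of~$X$. As $X$ has girth at least~$5$, these ends are non-adjacent and determine the center of that wedge. So both pieces are centered at the same vertex of~$X$. But two wedges with the same center are mapped to different pairs of ends. Hence $pq$ is a piece edge, and so is $p'q'$ by symmetry.

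Let the kept pieces have $P$ vertices and $Q$ edges in total. Then $|V(H)|-|V(F)|=P-n$ and $|E(H)|-|E(F)|=Q-m$. A claw has $4$ vertices and $3$ edges, and two wedges have $6$ vertices and $4$ edges. Therefore $P-2Q=-2n=n-2m$, and Proposition~\ref{prop:criteria}(i) applies.
\end{proof}

\subsection{Short paths attached at both ends}

Let $D\ge3$ and let $Y$ be a $D$-optimal set in~$H$. A vertex is \emph{light} if its $Y$-degree is at least $1$ and at most~$D/3$. For $S\subseteq V(H)$, an \emph{$S$-connector} is a path in $H-S$ with two to five vertices such that each of its two ends is light and has a neighbor in~$S$.

\begin{lemma}\label{lem:connectors}
Let $\kappa=11m(D+1)+4D^2$. If $H$ contains more than $(2t+1+\kappa)\,|S|$ disjoint $S$-connectors, then $\etw(H)>t$.
\end{lemma}

\begin{proof}
For each connector, designate a first and a second end, and fix a neighbor in $S$ of each. The resulting ordered pair of vertices of $S$ is the \emph{type} of the connector. The types with distinct entries define a graph on $S$ that is a minor of~$H$. By Fact~\ref{fact:tw}(i), there are at most $(2t+1)|S|$ types.

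Hence there is an $s\in S$ such that the number of connectors whose type begins with~$s$ exceeds the number of types beginning with $s$ by more than~$\kappa$. We use only these connectors. After any $\kappa$ of them are excluded, two of the same type remain.

We process the edges of $X$ in $m$ rounds. We maintain a set $U$ of used vertices and a set $B_x$ for each $x\in V(X)$, all initially empty. In the round for the edge $xy$, we exclude a connector if
\begin{itemize}
\item it meets $U$, or
\item one of its ends has a $Y$-neighbor in $U$, or
\item its first end has a common $Y$-neighbor with a vertex of $B_x\cup B_y$.
\end{itemize}
Each round will add at most $11$ vertices to $U$, and $|B_x\cup B_y|\le4$ holds at this point. So at most $\kappa$ connectors are excluded. Choose two remaining connectors of the same type, with first ends $a,a'$ and second ends $b,b'$. Add $a$ to $B_x$, add $a'$ to $B_y$, and add the vertices of both connectors to~$U$. Then join $b$ and $b'$ in the first of the following ways that applies.
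\begin{enumerate}
\item If $b$ and $b'$ are adjacent, do nothing.
\item If they have a common $Y$-neighbor $z$, add $z$ to $U$. By the second exclusion rule, $z$ was not used in an earlier round.
\item Otherwise, declare $\{b,b'\}$ to be a block.
\end{enumerate}

After the last round, declare each $B_x$ to be a block as well. By Fact~\ref{fact:optimal}, every edge between light vertices lies in~$Y$. So the second exclusion rule ensures that
\begin{equation}\label{eq:rounds}
  \text{ends of connectors chosen in different rounds are non-adjacent.}
\end{equation}
In particular, all blocks are independent. Let $F$ be the quotient. The vertices of each block have a common neighbor in~$S$, so $F$ is reachable by folds. The vertices used in the round for $xy$ yield a path between the images of $B_x$ and $B_y$ in~$F$, and these paths are internally disjoint. Thus $F$ contains a subdivision of~$X$.

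We claim that distinct edges $pq,p'q'\in Y$ have distinct images in~$F$. Suppose instead that $p,p'$ have the same image and $q,q'$ have the same image. By construction, no two vertices of a block have a common $Y$-neighbor, so $p\ne p'$ and $q\ne q'$. All four vertices are therefore ends of chosen connectors. By~\eqref{eq:rounds}, the vertices $p,q$ belong to one round, and so do $p',q'$. If this is the same round, then $\{p,p'\}$ and $\{q,q'\}$ both equal the block $\{b,b'\}$ of that round, which is impossible because $p$ and $q$ are adjacent. If the rounds differ, then $p,p'\in B_x$ and $q,q'\in B_y$ for some $x\ne y$. Then both rounds belong to the edge~$xy$, which is also impossible.

Each block consists of at most three light vertices. Hence the image of $Y$ is $D$-bounded, has $|Y|$ edges, and has $|V(Y)|-r$ endpoints, where $r=|V(H)|-|V(F)|$. This gives $\alpha_D(F)\ge\alpha_D(H)+r$, and Proposition~\ref{prop:criteria}(ii) applies.
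\end{proof}

\subsection{Small components attached at one vertex}

Our last construction combines folds and links. Let $S\subseteq T\subseteq V(H)$. An \emph{$(S,T)$-stub} is a component of $H-T$ with two to five vertices in which exactly one vertex, the \emph{root}, has neighbors in~$T$, and at least one of these neighbors lies in~$S$.

\begin{lemma}\label{lem:stubs}
If $H$ has more than $49|T|+2m|S|$ many $(S,T)$-stubs, then $\etw(H)>t$.
\end{lemma}

\begin{proof}
Set $D=24$. Let $Y$ be $D$-optimal, and let $(Z,A)$ be a maximum $D$-system in which $|Z|$ is as large as possible. Discard every stub that is joined to $T$ by an edge of $Y\cup Z$, or by an edge of $A$ whose owner lies in~$T$. This discards at most $49|T|$ stubs.

In a remaining stub, every vertex has $Y$-degree and $Z$-degree at most~$4$. So all edges inside the stub lie in~$Y$, by Fact~\ref{fact:optimal}. They also lie in~$Z$, since otherwise we could add such an edge to~$Z$ or move it there from~$A$. Consequently, only the root can own an edge. It does own one, since otherwise we could add to $A$ an edge from the root to~$T$.

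Choose $2m$ remaining stubs whose roots have a common neighbor $s\in S$. Index them by the ordered pairs $(x,y)$ with $xy\in E(X)$. Let $u_{xy}$ be the root of the stub $(x,y)$, and let $v_{xy}$ be a neighbor of the root inside the stub. For $x\in V(X)$, define the block
\[
  B_x=\{\,u_{xy},\;v_{yx}\;:\;y\text{ is a neighbor of }x\,\}.
\]
Its six vertices lie in different stubs, so it is independent. The quotient $F$ contains~$X$. It is reachable: for each edge $xy$, link $u_{xy}v_{xy}$ to $v_{yx}u_{yx}$, and then merge the three roots in each block by two folds at~$s$. We have $|V(H)|-|V(F)|=5n=a+2b$ for $a=2n$ and $b=m$.

Every edge of $Y\cup Z$ that meets a chosen stub lies inside that stub. Among these edges, only the $m$ linked pairs coincide in~$F$, because each stub is mapped injectively and each of its other edges has an unmerged endpoint. The images of $Y$ and $Z$ are $24$-bounded, and each has lost exactly $m$ edges. All merged vertices lie in $V(Y)$, so
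\[
  \alpha_D(F)\ge\alpha_D(H)-2m+5n=\alpha_D(H)+a.
\]

Finally, for each block, remove from $A$ two of the three edges owned by its roots. The remaining edges of $A$ either avoid the chosen stubs or join pairwise different blocks to~$T$. Together with the image of~$Z$, their images form a $D$-system in~$F$. Hence $\beta_D(F)\ge\beta_D(H)-2n-m$, and Proposition~\ref{prop:criteria}(iii) applies.
\end{proof}

\section{The dichotomy}\label{sec:proof}

\subsection{Patterns of small expansion treewidth}

We now show that a pattern to which none of the three constructions applies has a small vertex cover.

\begin{proposition}\label{prop:cubic}
Let $H$ be a non-empty graph without isolated vertices and isolated edges, and let $t=\etw(H)$. Then $H$ has a vertex cover of size $O(t^3)$.
\end{proposition}

\begin{proof}
We have $1\le\tw(H)\le t$, so we are in the setting of \S\ref{sec:constructions}, with $n,m=O(t)$. Since $\etw(H)=t$, the hypotheses of Lemmas~\ref{lem:pieces}, \ref{lem:connectors} and~\ref{lem:stubs} all fail. Let $C$ be a minimum vertex cover and let $\nu=|C|$.

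\medskip\noindent\emph{Step 1: removing pieces.}
By Fact~\ref{fact:tw}(ii), there is a set $S_0$ of at most $80(t+1)$ vertices such that each component of $H-S_0$ contains at most $\nu/80$ vertices of~$C$. We may assume $|S_0|\le\nu/2$, as otherwise we are done. Grouping components greedily, we obtain disjoint sets $R_1,\dots,R_{20}$, each of which is a union of components of $H-S_0$ and contains between $\nu/80$ and $\nu/40$ vertices of~$C$.

Call a vertex outside $S_0$ \emph{attached} if it has a neighbor in~$S_0$, and \emph{free} otherwise. Call a piece in $H-S_0$ free if all its ports are free.

Suppose that every $R_i$ contains $(t+1)n$ disjoint free pieces. Contracting them and applying Fact~\ref{fact:tw}(i), we find $n$ pairwise non-adjacent ones in each~$R_i$. A free vertex of $R_i$ has all its neighbors in $R_i$, whereas a vertex of $R_j$ with $j\ne i$ has none there. So Lemma~\ref{lem:pieces} applies, a contradiction.

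Hence some $R=R_i$ contains a maximal family of disjoint free pieces with fewer than $(t+1)n$ members. Let $S$ consist of $S_0$ and the vertices of these pieces. Then $|S|=O(t^2)$, and the graph $H[R\setminus S]$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It contains no wedge on three free vertices.
\item None of its vertices has three free neighbors in it.
\end{enumerate}

\medskip\noindent\emph{Step 2: removing connectors.}
Let $D=12t+9$ and let $Y$ be $D$-optimal in~$H$. Call a vertex \emph{heavy} if its $Y$-degree exceeds $D/3=4t+3$. Take a maximal family of disjoint $S_0$-connectors in $H[R\setminus S]$, and let $B$ be the set of their vertices. By Lemma~\ref{lem:connectors}, we have $|B|=O(t^2)\cdot|S_0|=O(t^3)$. Let $B'$ be the set of heavy vertices in $R\setminus(S\cup B)$, and let $T=S\cup B\cup B'$.

Consider a vertex $v\in B'$. Its $Y$-neighbors outside $T$ are light and lie in $R\setminus T$. At most two of them are free, by~(b). At most one of them is attached, since two attached ones would form a further connector with~$v$. So $v$ has more than $4t$ neighbors in~$T$. By Fact~\ref{fact:tw}(i),
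\[
  4t\,|B'|\le2\,|E(H[T])|\le2t\,|T|.
\]
Therefore $|T|\le2|S\cup B|=O(t^3)$.

\medskip\noindent\emph{Step 3: the remaining components are small.}
Let $\mathcal Q$ be the set of components of $H[R\setminus T]$ that contain an edge. Since $S_0\subseteq T$, these are also components of $H-T$. Let $Q\in\mathcal Q$. No vertex of $Q$ is heavy, so all edges of $Q$ lie in $Y$ by Fact~\ref{fact:optimal}, and all vertices of $Q$ are light.

Suppose that $Q$ has two attached vertices, and take a shortest path in $Q$ between distinct attached vertices. Its inner vertices are free, and by~(a) there are at most two of them. This path is a further connector, a contradiction. So $Q$ has at most one attached vertex.

By~(a), the free vertices of $Q$ induce components with at most two vertices. By~(b), an attached vertex has at most two neighbors in~$Q$. Thus $Q$ has at most five vertices, and it has exactly two if it has no attached vertex.

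\medskip\noindent\emph{Step 4: there are few of them.}
By~(b), each vertex of $T\setminus S$ is adjacent to free vertices in at most two members of~$\mathcal Q$. Set these at most $2|T|$ members aside, and let $Q$ be any other member. Call a vertex of $Q$ a \emph{boundary vertex} if it has a neighbor in~$T$. Every boundary vertex has a neighbor in~$S$: for a free vertex this holds by the choice of~$Q$, and for an attached vertex it holds because $S_0\subseteq S$. We distinguish three cases.
\begin{itemize}
\item If $Q$ has no boundary vertex, then it has no attached vertex. So it is an isolated edge of~$H$, which we have excluded.
\item If $Q$ has exactly one boundary vertex, then it is an $(S,T)$-stub. By Lemma~\ref{lem:stubs}, there are at most $49|T|+2m|S|=O(t^3)$ such members.
\item For the members with at least two boundary vertices, let $Y'$ be a $12$-optimal set in~$H$. At most $12|T|$ members are joined to $T$ by an edge of~$Y'$. In each of the others, all $Y'$-degrees are at most~$4$, and so all edges lie in~$Y'$ by Fact~\ref{fact:optimal}. All its vertices are therefore light with respect to~$Y'$, and a path between two of its boundary vertices is an $S$-connector with respect to~$Y'$. Lemma~\ref{lem:connectors} with $D=12$ bounds the number of these members by $O(t)\cdot|S|=O(t^3)$.
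\end{itemize}
Hence $|\mathcal Q|=O(t^3)$.

The set $T$ and the vertices of all members of $\mathcal Q$ together form a set of size $O(t^3)$ that covers every edge with an endpoint in~$R$. Replacing $C\cap R$ by this set yields a vertex cover of~$H$. Since $C$ is minimum, we obtain $\nu/80\le|C\cap R|=O(t^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etw}]
If $\wvc(H)=0$, then Lemma~\ref{lem:isolated} gives $\etw(H)\le1$, and there is nothing more to prove. Otherwise, by the same lemma, we may assume that $H$ has no isolated vertices or edges. Then $\wvc(H)$ is the vertex-cover number of~$H$.

Gluing does not increase the vertex-cover number, and the treewidth of a graph is at most its vertex-cover number. So the upper bound follows from Lemma~\ref{lem:coherent}. The first lower bound is Proposition~\ref{prop:cubic}.

For the second lower bound, let $t=\etw(H)$ and note that $\Delta\ge2$. The vertices of degree at least two form a vertex cover, so there are at least $\wvc(H)$ of them. A ball of radius $4$ has at most $\Delta^5$ vertices. We can thus greedily select at least $\wvc(H)/\Delta^5$ vertices of degree at least two that have pairwise distance at least~$5$. Choose a wedge centered at each of them. These wedges are pairwise at distance at least~$3$, so Lemma~\ref{lem:pieces} shows that there are fewer than $20n=O(t)$ of them.
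\end{proof}

\subsection{Hardness and Weisfeiler--Leman dimension}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The algorithm for bounded weak vertex-cover number is given in~\cite[Theorem~4]{CDR}. By~\eqref{eq:expansion}, the problem $\EI(\cH)$ always reduces to counting homomorphisms, and hence to counting cliques~\cite{FG04}.

Suppose that $\wvc$ is unbounded on~$\cH$. The expansions~\eqref{eq:expansion} of the graphs in $\cH$ form a recursively enumerable family~$\mathcal A$. By Theorem~\ref{thm:etw}, its terms have unbounded treewidth, so evaluating members of $\mathcal A$ is $\sw$-hard by Theorem~\ref{thm:cdm}. To evaluate a given member on~$G$, enumerate $\cH$ until a pattern $H$ with this expansion appears, and query $\EI(H,G)$. The time for this search and the size of $H$ depend only on the given member, so this is an fpt Turing reduction.
\end{proof}

\begin{remark}\label{rem:re}
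For an arbitrary class $\cH$, hardness follows as soon as $\cH$ has a recursively enumerable subclass of unbounded weak vertex-cover number. This covers all hard hereditary classes, since each contains one of the six families from~\cite{CDR}.

Unless $\mathrm{FPT}=\sw$, this condition is also necessary. The patterns queried by a reduction from counting cliques can be enumerated by running it on all inputs and answering its queries by brute force. If their weak vertex-cover number were bounded, then counting cliques would be fixed-parameter tractable.

If reductions may be non-uniform in the parameter, a suitable pattern can be supplied as advice. Theorem~\ref{thm:dichotomy} then holds for every class.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:wl}]
Lanzinger and Barcel\'o~\cite[Theorem~2]{LB24}, building on work of Neuen and of Seppelt, proved that the Weisfeiler--Leman dimension of a finite linear combination of homomorphism counts is the largest treewidth of a term with non-zero coefficient, or $1$ if that is larger. Both statements now follow from Theorem~\ref{thm:etw}, because paths and cycles with $k$ edges have maximum degree at most~$2$ and weak vertex-cover number~$\Theta(k)$.
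\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol80}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\emph{European Journal of Combinatorics}, 1(4):311--316, 1980.

\bibitem{Bol88}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European Journal of Combinatorics}, 9(3):241--244, 1988.

\bibitem{CDM17}
R.~Curticapean, H.~Dell, and D.~Marx.
Homomorphisms are a good basis for counting small subgraphs.
In \emph{Proceedings of STOC}, pages 210--223, 2017. arXiv:1705.01595.

\bibitem{CDR}
R.~Curticapean, H.~Dell, and M.~Roth.
Counting edge-injective homomorphisms and matchings on restricted graph classes.
In \emph{Proceedings of STACS}, pages 25:1--25:15, 2017. Theorem numbers refer to the full version, arXiv:1702.05447.

\bibitem{CM14}
R.~Curticapean and D.~Marx.
Complexity of counting subgraphs: Only the boundedness of the vertex-cover number counts.
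In \emph{Proceedings of FOCS}, pages 130--139, 2014.

\bibitem{DJ04}
V.~Dalmau and P.~Jonsson.
The complexity of counting homomorphisms seen from the other side.
\emph{Theoretical Computer Science}, 329(1--3):315--323, 2004.

\bibitem{FG04}
J.~Flum and M.~Grohe.
The parameterized complexity of counting problems.
\emph{SIAM Journal on Computing}, 33(4):892--922, 2004.

\bibitem{GM09}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
\emph{Journal of Combinatorial Theory, Series B}, 99(1):218--228, 2009.

\bibitem{LB24}
M.~Lanzinger and P.~Barcel\'o.
On the power of the Weisfeiler--Leman test for graph motif parameters.
In \emph{Proceedings of ICLR}, 2024. arXiv:2309.17053.

\bibitem{Lov12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{Roth17}
M.~Roth.
Counting restricted homomorphisms via M\"obius inversion over matroid lattices.
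In \emph{Proceedings of ESA}, pages 63:1--63:14, 2017. arXiv:1706.08414.

\bibitem{Roth19}
M.~Roth.
\emph{Counting Problems on Quantum Graphs: Parameterized and Exact Complexity Classifications}.
PhD thesis, Saarland University, 2019.

\end{thebibliography}
\end{document}
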